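\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sloc}{\sigma_{\rm loc}}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Diffusion-driven instability with piecewise constant kinetics:\\ rank-one steps and a fifth Turing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
A reaction-diffusion system with a spatial step in its kinetics is often assessed by checking the Turing conditions on each side of the step. We determine when this is correct for linear kinetics. If the jump in the Jacobian has rank one, the spectrum on large domains converges to the union of the local dispersion curves. This holds for any step size, any number of species, and curved interfaces in any dimension. In particular, we prove the criterion conjectured by Koz\'ak, Gaffney and Klika for a step in one coefficient. The rank condition is sharp: with three or more species, every jump of higher rank destabilises some pair of stable media. For two species and an arbitrary step we derive a scalar equation for modes trapped at the interface, and a closed-form fifth Turing condition that decides whether a stationary one grows. The proposed extension of the local criterion to several coefficients is false, even for arbitrarily small steps.

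\section{Introduction}

Turing \cite{Turing} showed that diffusion can destabilise a stable chemical equilibrium and so create spatial structure. This diffusion-driven instability (DDI) is easy to detect in a uniform medium, where each Fourier mode evolves separately. Tissues and habitats, however, often contain sharp borders between regions with different kinetics, and such a border couples all the modes.

Early studies treated a step in a diffusion coefficient \cite{Benson} or in a source term \cite{Page}. Koz\'ak, Gaffney and Klika \cite{KGK} considered a step in a linear kinetic term and proposed that instability is decided locally. For smooth, slowly varying kinetics, local conditions were then derived by formal WKBJ asymptotics \cite{Krause,Gaffney}, and the accuracy of the WKBJ approximation was studied in \cite{Kovac}. These works do not cover discontinuities. Other approaches include numerical continuation of the base state \cite{Vandenberg} and the analysis of wavenumber selection at a jump in the scalar Swift--Hohenberg equation \cite{SW}. We know of no earlier proof or disproof of the criterion in \cite{KGK}.

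We consider $n$ species obeying
\begin{equation}\label{sys}
\partial_t w=D\,\partial_{xx}w+J(x)w,\qquad
\partial_xw|_{x=0,L}=0,\qquad
J(x)=\begin{cases}J_L,&0\le x<\xi,\\ J_R,&\xi\le x\le L.\end{cases}
\end{equation}
Here $D=\diag(d_1,\dots,d_n)$ with $d_i>0$, and $J_L,J_R$ are real matrices. For piecewise affine kinetics, \eqref{sys} is the exact equation for perturbations of a steady state. We write
\[
K=J_R-J_L,\qquad \ell_L=\xi,\qquad \ell_R=L-\xi,\qquad \ell=\min(\ell_L,\ell_R).
\]
For $n=2$ and a Jacobian $J=(b_{ij})$, the classical conditions are
\[
\begin{aligned}
&T1:\ \tr J<0, &\quad& T3:\ d_2b_{11}+d_1b_{22}>0,\\
&T2:\ \det J>0, && T4:\ (d_2b_{11}+d_1b_{22})^2>4d_1d_2\det J .
\end{aligned}
\]
Suppose that $T1$ and $T2$ hold on both sides. The criterion of \cite{KGK} says that \eqref{sys} is unstable for large $\ell$ exactly when
\begin{equation}\label{local}
(T3^L\wedge T4^L)\ \vee\ (T3^R\wedge T4^R).
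\end{equation}
It was supported by computations and a formal boundary layer argument. It was stated for a step in $b_{11}$, and extended in Appendix A.4 of \cite{KGK} to steps in all coefficients.

Our objectives are (i) to prove this criterion for one coefficient, (ii) to identify the steps for which local reasoning is valid with any number of species, and (iii) to replace it where it fails for two species. The answer to (ii) is the condition $\rank K\le1$. This covers a change in one coefficient, in all terms of one equation, in all effects of one species, or in the rate of one linear reaction.

Section \ref{sec:an} reduces the problem to an $n\times n$ determinant and derives the DDI conditions, Theorems \ref{th:rank}--\ref{th:two}. Section \ref{sec:ex} gives counterexamples to locality and proves that the rank condition is sharp (Theorem \ref{th:sharp}). Three of the proofs are placed in the Appendix.

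\section{Analytical approach}\label{sec:an}

\subsection{Spectral theory}

The Neumann operator $\CL=D\partial_{xx}+J(x)$ has compact resolvent and generates an analytic semigroup on $L^2$. Its growth rate is therefore $\sigma=\max\Re\spec\CL$. We call \eqref{sys} \emph{stable} if $\sigma<0$ and \emph{unstable} if $\sigma>0$. Testing the eigenvalue equation against the eigenfunction gives
\begin{equation}\label{box}
\Re\lambda\le C_J,\qquad |\Im\lambda|\le C_J,\qquad C_J=\max(\|J_L\|,\|J_R\|).
\end{equation}

For $\alpha\in\{L,R\}$, define the dispersion curves and local growth rates by
\[
\Sigma_\alpha=\bigcup_{\kappa\ge0}\spec(J_\alpha-\kappa D),\qquad
\sigma_\alpha=\max\Re\Sigma_\alpha .
\]
Put $\Sigma=\Sigma_L\cup\Sigma_R$ and $\sloc=\max(\sigma_L,\sigma_R)$. The set $\Sigma$ is closed. It consists of algebraic arcs, so it has zero area.

Let $M_\alpha(\lambda)=D^{-1}(\lambda I-J_\alpha)$. Then $\lambda\notin\Sigma_\alpha$ exactly when $M_\alpha$ has no eigenvalue in $(-\infty,0]$. In that case $M_\alpha$ has a principal square root $S_\alpha(\lambda)$, which is holomorphic in $\lambda$ and has its spectrum in the open right half-plane. We define
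\begin{equation}\label{E}
E(\lambda)=\det\bigl(S_L(\lambda)+S_R(\lambda)\bigr),\qquad\lambda\notin\Sigma .
\end{equation}
This is an Evans function \cite{AGJ}. It vanishes when the decaying solutions $e^{(x-\xi)S_L}a$ and $e^{-(x-\xi)S_R}a$ have equal derivatives at $\xi$ for some $a\ne0$. It is real for real $\lambda$, and positive for large positive $\lambda$ because $S_\alpha\sim\sqrt\lambda\,D^{-1/2}$. Its zeros in $\Re\lambda>\sloc$ are thus isolated.

The next result belongs to the theory of spectra on long domains \cite{SS}. We prove it directly, since we need to allow multiple spatial roots and any ratio $\ell_L/\ell_R$.

\begin{proposition}\label{pr:lim}
The following hold as $\ell\to\infty$.
\begin{enumerate}
\item[(a)] A compact set that avoids $\Sigma$ and the zeros of $E$ eventually contains no eigenvalue of $\CL$.
\item[(b)] Every neighbourhood of an isolated zero of $E$ eventually contains an eigenvalue.
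\item[(c)] Let $\lambda_0\in\Sigma$, and suppose that $\{\lambda\notin\Sigma:E(\lambda)\ne0\}$ is dense near $\lambda_0$. Then every neighbourhood of $\lambda_0$ eventually contains an eigenvalue.
\item[(d)] For eigenvalues in a fixed compact set that avoids $\Sigma_\alpha$, the eigenfunctions satisfy $|w(x)|\le Ce^{-c|x-\xi|}|w(\xi)|$ on side $\alpha$, with $C,c>0$ independent of the lengths.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices $C_\alpha=\cosh(\ell_\alpha S_\alpha)$ and $Z_\alpha=S_\alpha\sinh(\ell_\alpha S_\alpha)$ are power series in $M_\alpha$, so they extend to entire functions of $\lambda$. An eigenfunction has the form $\cosh(xS_L)a$ on the left and $\cosh((L-x)S_R)b$ on the right. Matching $w$ and $w'$ at $\xi$ shows that the eigenvalues are the zeros of
\[
F(\lambda)=\det\begin{pmatrix}C_L&-C_R\\ Z_L&Z_R\end{pmatrix}.
\]
Off $\Sigma_\alpha$ the matrix $C_\alpha$ is invertible, and $Y_\alpha=Z_\alpha C_\alpha^{-1}=S_\alpha\tanh(\ell_\alpha S_\alpha)$ tends to $S_\alpha$ locally uniformly. Hence
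\begin{equation}\label{fact}
\frac{F}{\det C_L\det C_R}=\det(Y_L+Y_R)\longrightarrow E
\end{equation}
locally uniformly off $\Sigma$. This gives (a), and Hurwitz's theorem gives (b). At distance $r$ from $\xi$ on side $\alpha$, the eigenfunction equals
\[
e^{-rS_\alpha}\bigl(I+e^{-2(\ell_\alpha-r)S_\alpha}\bigr)\bigl(I+e^{-2\ell_\alpha S_\alpha}\bigr)^{-1}w(\xi),
\]
which gives (d). Part (c) is proved in Appendix \ref{app:fill}.
\end{proof}

\subsection{Interface analysis: steps of rank one}

\begin{lemma}\label{le:rank}
If $\rank K\le1$, then $E(\lambda)\ne0$ for every $\lambda\notin\Sigma$.
\end{lemma}

\begin{proof}
Put $X=S_L+S_R$ and write $-D^{-1}K=pq^T$. Then
\begin{equation}\label{sylv}
S_RX-XS_L=S_R^2-S_L^2=pq^T .
\end{equation}
Suppose that $X$ is singular. For $a\in\ker X$ and $b\in\ker X^T$, equation \eqref{sylv} gives $(b^Tp)(q^Ta)=0$. So either $q^T$ vanishes on $\ker X$, or $p^T$ vanishes on $\ker X^T$.

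In the first case, \eqref{sylv} shows that $\ker X$ is invariant under $S_L$. It therefore contains some $a\ne0$ with $S_La=\mu a$. Since $Xa=0$, we also have $S_Ra=-\mu a$. This is impossible, because both $\mu$ and $-\mu$ would have positive real part. In the second case $\ker X^T$ is invariant under $S_R^T$, and the same contradiction follows.
\end{proof}

The linear algebra in this proof is classical. Invertibility of solutions of Sylvester equations with a rank-one right-hand side is studied in \cite{dSB}, and the alternative between the two kernels is used for rank-one commutators in \cite{CLR}. The lemma is also closely related to the invertibility of scalar Wiener--Hopf operators of index zero \cite{Krein}.

\subsection{Interface analysis: two species}

Let $n=2$. Write $\mu_1,\mu_2$ for the eigenvalues of $S_L$ and $\nu_1,\nu_2$ for those of $S_R$, and set
\[
t_\alpha=\tr M_\alpha,\qquad \delta_\alpha=\det S_\alpha,\qquad \tau_\alpha=\tr S_\alpha .
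\]
In terms of the entries of $J_\alpha$,
\begin{equation}\label{tdt}
t_\alpha=\frac{(d_1+d_2)\lambda-(d_2b^\alpha_{11}+d_1b^\alpha_{22})}{d_1d_2},\qquad
\delta_\alpha^2=\frac{\lambda^2-\lambda\tr J_\alpha+\det J_\alpha}{d_1d_2},\qquad
\tau_\alpha^2=t_\alpha+2\delta_\alpha .
\end{equation}
For $\Re\lambda>\sloc$, both $\tau_\alpha$ and $\delta_\alpha$ are the roots with positive real part. For $\tau_\alpha$ this is clear. For $\delta_\alpha$, note that $\det(\lambda I-J_\alpha)$ is a product of two numbers with positive real part. So $\Re\delta_\alpha$ never vanishes on this half-plane, and it is positive for large real $\lambda$.

Define $W(\lambda)=\prod_{i,j}(\mu_i+\nu_j)$. Since $\nu_j^2=\tau_R\nu_j-\delta_R$, we have
\[
(\mu_1+\nu_j)(\mu_2+\nu_j)=(\tau_L+\tau_R)\nu_j+\delta_L-\delta_R .
\]
Multiplying over $j$ gives
\begin{align}
W&=(\delta_L-\delta_R)^2+(\tau_L+\tau_R)(\tau_L\delta_R+\tau_R\delta_L)\label{W1}\\
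 &=(\delta_L+\delta_R)^2+t_L\delta_R+t_R\delta_L+\tau_L\tau_R(\delta_L+\delta_R).\label{W2}
\end{align}

\begin{lemma}\label{le:id}
For $\lambda\notin\Sigma$ we have $\tau_L\tau_RE=W-\det K/(d_1d_2)$.
\end{lemma}

\begin{proof}
For $2\times2$ matrices, $\det(A+B)=\det A+\det B+\tr A\tr B-\tr(AB)$. Thus
\[
E=\delta_L+\delta_R+\tau_L\tau_R-\tr(S_LS_R),\qquad
\frac{\det K}{d_1d_2}=\delta_L^2+\delta_R^2-t_Lt_R+\tr(M_LM_R).
\]
The Cayley--Hamilton theorem gives $\tau_\alpha S_\alpha=M_\alpha+\delta_\alpha I$, so
\[
\tau_L\tau_R\tr(S_LS_R)=\tr(M_LM_R)+t_L\delta_R+t_R\delta_L+2\delta_L\delta_R .
\]
Multiply the formula for $E$ by $\tau_L\tau_R$, use $\tau_\alpha^2=t_\alpha+2\delta_\alpha$, and eliminate $\tr(M_LM_R)$. The result is \eqref{W2} minus $\det K/(d_1d_2)$.
\end{proof}

Modes trapped at the step are therefore the solutions of
\begin{equation}\label{disp}
d_1d_2\,W(\lambda)=\det K .
\end{equation}
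The left-hand side depends only on the two dispersion relations. The next lemma describes its range.

\begin{lemma}\label{le:W}
Suppose that $\sloc<0$.
\begin{enumerate}
\item[(a)] On $[0,\infty)$ we have $W>0$ and $W'>0$, and $W(\lambda)\to\infty$ as $\lambda\to\infty$.
\item[(b)] If $\Re\lambda\ge0$ and $\Im\lambda\ne0$, then $W(\lambda)\notin[0,\infty)$.
\item[(c)] If $T3$ fails on both sides, then $W(\lambda)\notin\mathbb R$ for such $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis implies $\tr J_\alpha<0$.

(a) On $[0,\infty)$ the functions $\delta_\alpha,\tau_\alpha$ are positive and unbounded, and so is $W$ by \eqref{W1}. By \eqref{tdt}, the derivatives $\delta_\alpha'$, $\tau_\alpha'$ and $t_L'=t_R'$ are positive. Differentiating \eqref{W2} gives
\[
W'=\delta_L'(2\delta_L+\tau_R^2+\tau_L\tau_R)+\delta_R'(2\delta_R+\tau_L^2+\tau_L\tau_R)
+\bigl(t_L'+(\tau_L\tau_R)'\bigr)(\delta_L+\delta_R)>0 .
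\]

(b) By conjugation we may assume $\Im\lambda>0$. Then \eqref{tdt} gives $\Im t_\alpha>0$ and $\Im\delta_\alpha^2>0$. Using principal arguments, put
\[
\Phi_L(z)=\sum_{i=1}^2\bigl[\arg(\mu_i+z)+\arg(\mu_i+\bar z)\bigr],\qquad\Re z\ge0 .
\]
This function is bounded and continuous, and it is harmonic for $\Re z>0$. At $z=iy$ it is a continuous argument of
\[
(\mu_1^2+y^2)(\mu_2^2+y^2)=y^4+t_Ly^2+\delta_L^2,
\]
which lies in the open upper half-plane. Also $\Phi_L(iy)\to0$ as $|y|\to\infty$. Hence $0<\Phi_L<\pi$ on the imaginary axis, and Poisson's formula extends these bounds to the half-plane.

The same holds for $\Phi_R$, defined using $\nu_1,\nu_2$. Since $\arg(\mu_i+\bar\nu_j)=-\arg(\nu_j+\bar\mu_i)$,
\[
\sum_{i,j}\arg(\mu_i+\nu_j)=\frac12\sum_j\Phi_L(\nu_j)+\frac12\sum_i\Phi_R(\mu_i)\in(0,2\pi).
\]
The left-hand side is an argument of $W\ne0$, so $W\notin[0,\infty)$.

(c) Now $t_\alpha(0)\ge0$. For $\Im\lambda>0$ this gives $\arg t_\alpha\in(0,\pi/2]$, $\arg\delta_\alpha\in(0,\pi/2)$ and $\arg\tau_\alpha\in(0,\pi/4)$. Each of the four terms in \eqref{W2} then has positive imaginary part.
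\end{proof}

\subsection{Summary and formulation of DDI conditions}

We begin with the steps for which local reasoning is exact.

\begin{theorem}\label{th:rank}
\begin{enumerate}
\item[(a)] Let $n$ be arbitrary and $\rank K\le1$. As $\ell\to\infty$, every point of $\Sigma$ is a limit of eigenvalues of $\CL$, and every compact set disjoint from $\Sigma$ is eventually free of eigenvalues. In particular,
\[
\sigma\longrightarrow\max(\sigma_L,\sigma_R).
\]
If $\sigma_\alpha<0$, all growing modes decay exponentially into side $\alpha$, uniformly for large $\ell$.
\item[(b)] Let $n=2$, let only one entry of $J$ jump, and let $T1,T2$ hold on both sides. If \eqref{local} holds, then \eqref{sys} is unstable for all large $\ell$. If \eqref{local} fails, then \eqref{sys} is not unstable for any $\xi$ and $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{le:rank}, Proposition \ref{pr:lim} and \eqref{box}. Under $T1,T2$, condition \eqref{local} is equivalent to $\sloc>0$, so (a) gives the first claim in (b). The second is proved in Appendix \ref{app:all}.
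\end{proof}

Part (b) is the conjecture of \cite{KGK} for affine kinetics, with no restriction on the step size. Part (a) also covers oscillatory instabilities. It extends to several steps and curved geometries, as we prove in Appendix \ref{app:dim}.

\begin{theorem}\label{th:dim}
Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain. Let $\Gamma\subset\Omega$ be a compact smooth hypersurface without boundary (a finite set if $N=1$), dividing $\Omega$ into components $\Omega_1,\dots,\Omega_m$. Let $J(x)=J_i$ on $\Omega_i$, with $\rank(J_i-J_j)\le1$ for adjacent components. Define $\Sigma_i,\sigma_i$ from $J_i$ as above, and let $\CL_\eps=\eps^2D\Delta+J(x)$ with Neumann conditions.

As $\eps\to0$, every compact set disjoint from $\Sigma=\bigcup_i\Sigma_i$ is eventually free of eigenvalues. For every compactly supported continuous $f$ on $\mathbb C$, counting algebraic multiplicities,
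\begin{equation}\label{weyl}
\eps^N\sum_{z\in\spec\CL_\eps}f(z)\longrightarrow
\sum_{i=1}^m\frac{|\Omega_i|}{(2\pi)^N}\int_{\mathbb R^N}\ \sum_{z\in\spec(J_i-|k|^2D)}f(z)\,dk .
\end{equation}
In particular, the growth rate tends to $\max_i\sigma_i$.
\end{theorem}

We return to two species on an interval, with $T1,T2$ on both sides. Define
\[
\omega_\alpha=\sqrt{\det J_\alpha},\qquad
g_\alpha=2\omega_\alpha-\frac{d_2b_{11}^\alpha+d_1b_{22}^\alpha}{\sqrt{d_1d_2}} .
\]
The identity $\det(J_\alpha-\kappa D)=(\kappa\sqrt{d_1d_2}-\omega_\alpha)^2+\kappa\sqrt{d_1d_2}\,g_\alpha$ shows that $\sigma_\alpha$ has the sign of $-g_\alpha$. Also, $T3^\alpha\wedge T4^\alpha$ is equivalent to $g_\alpha<0$. When $g_L,g_R>0$ we introduce the fifth condition
\begin{equation}\label{T5}
T5:\quad \det K>\Theta:=(\omega_L-\omega_R)^2+\bigl(\sqrt{g_L}+\sqrt{g_R}\bigr)\bigl(\omega_R\sqrt{g_L}+\omega_L\sqrt{g_R}\bigr).
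\end{equation}

\begin{theorem}\label{th:two}
Let $n=2$, let $K$ be arbitrary, and let $T1,T2$ hold on both sides. If \eqref{local} holds, then \eqref{sys} is unstable for all large $\ell$.

Suppose instead that $g_L,g_R>0$. For all large $\ell$, the system is unstable if \eqref{disp} has a root with $\Re\lambda>0$, and stable if it has no root with $\Re\lambda\ge0$. The roots in $\Re\lambda\ge0$ are as follows.
\begin{enumerate}
\item[(a)] If $\det K>\Theta$, there is exactly one, $\lambda_1$, and it is positive and simple. Then $\sigma\to\lambda_1$, and the growing mode is non-oscillatory and exponentially localised at the step.
\item[(b)] If $0\le\det K<\Theta$, there are none.
\item[(c)] If $\det K<0$, none is real, and there are none at all if $T3$ fails on both sides.
\end{enumerate}
In the remaining case, $\det K=\Theta$, the only such root is $0$.
\end{theorem}

\begin{proof}
A non-real eigenvalue of $J_\alpha-\kappa D$ has real part $\frac12\tr(J_\alpha-\kappa D)<0$. So $\Sigma$ meets the open right half-plane in a bounded subset of $\mathbb R$, whose complement in that half-plane is connected. The zeros of $E$ in this complement are therefore isolated. If \eqref{local} holds, Proposition \ref{pr:lim}(c) applies at $\lambda_0=\sloc>0$.

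If $g_L,g_R>0$, then $\sloc<0$, and the criterion in terms of \eqref{disp} follows from Lemma \ref{le:id}, Proposition \ref{pr:lim} and \eqref{box}. At $\lambda=0$ we have $\delta_\alpha=\omega_\alpha/\sqrt{d_1d_2}$ and $\tau_\alpha^2=g_\alpha/\sqrt{d_1d_2}$. Hence $d_1d_2W(0)=\Theta$ by \eqref{W1}, and Lemma \ref{le:W} gives the description of the roots. In case (a), Hurwitz's theorem gives exactly one zero of $F$ near $\lambda_1$. It is real by conjugation symmetry, and its eigenfunction is localised by Proposition \ref{pr:lim}(d).
\end{proof}

\section{Exact examples. Limits of the local DDI conditions}\label{sec:ex}

\subsection{Two species}

Throughout this subsection $d_1=1$ and $d_2=10$. Each of the three examples contradicts the extension of \eqref{local} to several coefficients.

\paragraph{Two activator--inhibitor media.} Take
\[
J_L=\begin{pmatrix}2&-1\\30&-10\end{pmatrix},\qquad
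J_R=\begin{pmatrix}1&-7\\70&-480\end{pmatrix}.
\]
Both traces are negative, $\omega_L=\omega_R=\sqrt{10}$, $g_L=\sqrt{10}$ and $g_R=49\sqrt{10}$. Each medium alone is thus stable on every interval. However, $\det K=710$ and $\Theta=640$, so the joined system is unstable for all large $\ell$.

\paragraph{Identical dispersion relations.} Keep $J_L$, and obtain $J_R$ from it by reversing the signs of both off-diagonal entries. The dispersion relation is unchanged, but $\det K=120$ and $\Theta=40$. The joined system is again unstable for large $\ell$, whereas $J_R=J_L$ gives stability. So no criterion that uses only the two dispersion relations can be valid for all steps.

\paragraph{Arbitrarily small steps.} For $r\ne1$ close to $1$, take
\[
J_L=\begin{pmatrix}1&-1\\5&-1\end{pmatrix},\qquad
J_R=\begin{pmatrix}1&-r\\5/r&-1\end{pmatrix}.
\]
On both sides, $J_\alpha-\kappa D$ has trace $-11\kappa$ and determinant $10\kappa^2-9\kappa+4>0$. Hence $\sloc=0$. The quantities \eqref{tdt} agree on the two sides, and for $\Re\lambda>0$ equation \eqref{disp} becomes
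\[
4\delta\Bigl(\frac{11\lambda-9}{10}+2\delta\Bigr)=-\eta,\qquad
10\delta^2=\lambda^2+4,\qquad \Re\delta>0,\qquad \eta=\frac{(r-1)^2}{2r}.
\]
Substitute $\lambda=i\sqrt{4-10\delta^2}=2i-\frac52i\delta^2+O(\delta^4)$. The implicit function theorem gives a solution
\[
\delta=\frac{9+22i}{226}\,\eta+O(\eta^2).
\]
For small $\eta>0$ it satisfies $\Re\delta>0$ and $\Re\lambda=\frac52\Im\delta^2+O(\eta^4)>0$.

Now subtract $\frac12(\Re\lambda)I$ from both Jacobians. Both media become strictly stable, while \eqref{disp} keeps a non-real root with positive real part. Thus oscillatory instability does occur in case (c) of Theorem \ref{th:two}, with $\|K\|/\|J_L\|$ as small as we please.

\subsection{Three or more species}

\begin{theorem}\label{th:sharp}
Let $n\ge3$ and let $K$ be a real $n\times n$ matrix. The following are equivalent.
\begin{enumerate}
\item[(i)] $\rank K\le1$.
\item[(ii)] For every $D$ and every pair $J_L$, $J_R=J_L+K$ with $\sloc<0$, system \eqref{sys} is stable for all large $\ell$.
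\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{th:rank} shows that (i) implies (ii). Let $\rank K\ge2$. It suffices to find $D$ and $J_L$ such that $E(\lambda)<0$ for some real $\lambda>\sloc$. Then $E$ has a larger real zero. Adding the same multiple of $I$ to both Jacobians makes this zero positive and $\sloc$ negative, and Proposition \ref{pr:lim}(b) gives instability for all large $\ell$.

\emph{Step 1: a two-species block.} Let $D=I$, and let $K_0$ be a non-scalar $2\times2$ matrix with $\det K_0>0$. Choose $p$ such that $p$ and $K_0^{-1}p$ are independent. Then choose $q$ with $q^TK_0^{-1}p=-1$ and $q^Tp<-|\tr K_0|$. Both $pq^T$ and $pq^T+K_0$ are singular and have negative trace.

For $\eta>0$, the media $J_0=pq^T-\eta I$ and $J_0+K_0$ are therefore stable. As $\eta\to0$, the values $\delta_\alpha(0)$ tend to zero and $\tau_\alpha(0)$ stay bounded, so $W(0)\to0$. By Lemma \ref{le:id}, we can fix $\eta$ so that the determinant \eqref{E} of this pair satisfies $E_0(0)<0$.

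\emph{Step 2: non-scalar $K$.} Take $D=I$, so that we may change basis freely. A generic plane $V\subset\mathbb R^n$ has $\dim KV=2$, because $\rank K\ge2$. A generic plane is also not invariant. Otherwise all planes would be invariant, hence all lines since $n\ge3$, and $K$ would be scalar. Fix a plane with both properties.

As $\dim(V\cap KV)\le1$, there is a basis $e_1,e_2$ of $V$ such that a projection $\Pi$ onto $V$ can be chosen with $\Pi Ke_1$ a fixed non-zero vector and $\Pi Ke_2\in V$ arbitrary. We choose it so that $K_0=\Pi K|_V$ is non-scalar with positive determinant. With $J_0$ from Step 1, put $J_L=J_0\oplus(-\Lambda I)$ on $V\oplus\ker\Pi$, where $\Lambda$ is large.

First-order perturbation theory for $\Lambda^{-1}J_R$ gives a matrix $T=I+O(\Lambda^{-1})$ with
\[
T^{-1}J_RT=\bigl(J_0+K_0+O(\Lambda^{-1})\bigr)\oplus\bigl(-\Lambda I+O(1)\bigr).
\]
Hence $\sloc<0$ for large $\Lambda$, and $S_R(0)=\bigl(\sqrt{-J_0-K_0}\oplus\sqrt\Lambda\,I\bigr)+O(\Lambda^{-1/2})$. It follows that
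\[
E(0)=(2\sqrt\Lambda)^{n-2}\bigl(E_0(0)+o(1)\bigr)<0 .
\]

\emph{Step 3: $K=-sI$ with $s\ne0$.} We may exchange the sides, multiply both Jacobians by a positive constant, and add uncoupled, rapidly decaying species. So one example with $n=3$ and some $s>0$ suffices. Take
\[
D=\diag(1,4,9),\qquad p=(1,1,1)^T,\qquad q=(-1,3,-2)^T,\qquad \eta=\tfrac1{14}.
\]
Then $q^Tp=0$, $q^TD^{-1}p=-17/36$, $q^TDp=-7$ and $q^TD^{1/2}p=-1$. Let $Q$ be the orthogonal projection onto the line perpendicular to $p$ and $q$, and set $J_L=-D(Q+\eta pq^T)$. With $B=\lambda D^{-1}+\kappa I+Q$,
\begin{equation}\label{cubic}
\det(M_L+\kappa I)=\det B+\eta\,q^T(\adj B)p
=\det B+\frac{\eta}{36}\bigl(17(1+\kappa)\lambda-7\lambda^2\bigr).
\end{equation}

For $\kappa>0$, the cubic $\det B=\sum a_j\lambda^j$ has three negative roots, since $D^{-1}$ and $\kappa I+Q$ are positive definite. So all $a_j>0$ and $a_1a_2\ge9a_0a_3$. Also $a_2=\tr(D(\kappa I+Q))/36\ge1/36$. The extra term in \eqref{cubic} thus increases $a_1$ and at most halves $a_2$. By the Routh--Hurwitz criterion and continuity at $\kappa=0$, we get $\sigma_L\le0$. Since $\sigma_R=\sigma_L-s$, also $\sloc\le0$.

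As $\lambda\downarrow0$, the matrix $M_L$ has a simple eigenvalue $1+O(\lambda)$ with spectral projection $Q+O(\lambda)$. On the complementary invariant plane its trace is $O(\lambda)$, and by \eqref{cubic} its determinant is $17\eta\lambda/36+O(\lambda^2)$. On this plane $S_L=(M_L+\delta I)/\tau$, with $\delta$ of exact order $\lambda^{1/2}$ and $\tau>0$ of exact order $\lambda^{1/4}$. Thus $S_L=Q+\eta pq^T/\tau+o(1)$.

Since $S_R(\lambda)=S_L(\lambda+s)$, we obtain
\[
\lim_{\lambda\downarrow0}\tau E(\lambda)=\eta\,q^T\adj\bigl(Q+S_L(s)\bigr)p
=\frac{\eta s}{6}\bigl(q^TD^{1/2}p+o(1)\bigr)\qquad(s\to\infty).
\]
This is negative for large $s$.
\end{proof}

\section{Conclusions}

The validity of local DDI conditions depends on the structure of the step. Rank-one steps of any size add nothing to the limiting spectrum, and for $n\ge3$ no step of higher rank is safe for all kinetics and diffusivities. For two species, the only information needed beyond the dispersion relations is the number $\det K$.

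The boundary layer argument in \cite{KGK} finds no instability inside a sharply smoothed step. The modes found here are instead built from outer solutions, which decay away from the step on the diffusive length scale. Each medium acts as a boundary condition for the other. The effect is thus related to the known sensitivity of Turing systems to boundary conditions that differ between species \cite{DMO}.

Two limitations remain. For $\det K<0$ with $T3$ on at least one side, oscillatory instability is decided by the scalar equation \eqref{disp}, which we have not reduced to a closed-form inequality. Also, our results are linear. They describe the linearisation of nonlinear kinetics that share an equilibrium across the step. If the equilibrium itself jumps, as in the nonlinear simulations of \cite{KGK}, the Jacobian varies within a transition layer. That case, and the form of the saturated pattern, are not settled here.

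\appendix
\section{Further details of the stability analysis}

\subsection{Proof of Proposition \ref{pr:lim}(c)}\label{app:fill}

We use logarithmic potentials, as in the theory of Toeplitz matrices \cite{Hirschman}. Let $\varphi_\alpha(\lambda)=\sum\Re\sqrt m$, summed over the eigenvalues $m$ of $M_\alpha(\lambda)$, with $\Re\sqrt m\ge0$. This function is continuous on $\mathbb C$. The identity $\int_{\mathbb R}\log|1+m/y^2|\,dy=2\pi\Re\sqrt m$ gives
\[
\varphi_\alpha(\lambda)=\frac1{2\pi}\int_{\mathbb R}\log\bigl|\det\bigl(I+y^{-2}M_\alpha(\lambda)\bigr)\bigr|\,dy .
\]
The determinant is a polynomial in $\lambda$ whose zeros form $\spec(J_\alpha-y^2D)$. Apply Jensen's formula on a circle centred at a point $\lambda'\notin\Sigma$, and integrate over $y$. The integrals may be exchanged, since the integrand is at most $n\log(1+C/y^2)$. We find that the mean of $\varphi_\alpha$ on the circle is at least $\varphi_\alpha(\lambda')$.

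The inequality is strict if the circle encloses a point of $\Sigma_\alpha$, because it then encloses a zero for an interval of values of $y$. Consequently, for $\theta\ge0$, the function $\varphi_L+\theta\varphi_R$ is not harmonic on any open disc that meets $\Sigma_L$.

Suppose that (c) fails. Then $F$ has no zero in a small disc $U$ about $\lambda_0$, along a sequence with $\ell\to\infty$. After shrinking $U$, passing to a subsequence and exchanging the sides if necessary, one of two cases holds.
\begin{itemize}
\item $\lambda_0\in\Sigma_L\cap\Sigma_R$ and $\ell_R/\ell_L\to\theta\in[0,1]$. Put $H=F$.
\item $\lambda_0\in\Sigma_L$ and $\overline U\cap\Sigma_R=\emptyset$. Put $\theta=0$ and
$H=F/\det C_R=\det\left(\begin{smallmatrix}C_L&-I\\Z_L&Y_R\end{smallmatrix}\right)$.
\end{itemize}
In both cases $H$ is holomorphic and zero-free on $U$, and $|H|\le Ce^{C\ell_L}$ there. So the functions $\ell_L^{-1}\log|H|$ are harmonic and uniformly bounded above. By \eqref{fact}, they converge to $\varphi_L+\theta\varphi_R$ on the dense set of points of $U\setminus\Sigma$ where $E\ne0$. By Harnack's theorem, a subsequence converges locally uniformly to a harmonic function. By continuity this function is $\varphi_L+\theta\varphi_R$, a contradiction. \qed

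\subsection{One coefficient on an interval of any length}\label{app:all}

Let $n=2$, $K=se_ie_j^T$ with $e_1,e_2$ the standard basis, $\tr J_\alpha<0$ and $\sloc\le0$. Suppose that $\CL w=\lambda w$ with $w\ne0$ and $\Re\lambda>0$. Put $P_\alpha(\kappa)=\det(\lambda I+\kappa D-J_\alpha)$ and $y=\mathbf 1_{(\xi,L)}w_j$. Then
\[
(\lambda-D\partial_{xx}-J_L)w=se_iy,
\]
and $y\ne0$ because $\lambda\notin\Sigma_L$.

We first use a Birman--Schwinger argument. Let $y_m$ be the coefficients of $y$ in the orthonormal cosine basis, and let $\kappa_m=(m\pi/L)^2$. By the determinant formula for a rank-one perturbation, the coefficients of $w_j$ are $(1-P_R(\kappa_m)/P_L(\kappa_m))y_m$. Since $\int w_j\bar y=\|y\|^2$,
\begin{equation}\label{BS}
\sum_{m\ge0}|y_m|^2\frac{P_R(\kappa_m)}{P_L(\kappa_m)}=0 .
\end{equation}
For real $\lambda$, all $P_\alpha(\kappa_m)$ are positive, which contradicts \eqref{BS}. So we may assume $\Im\lambda>0$. Then $\Im P_L>0$, because $\tr J_L<0$.

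If $i\ne j$, then $P_R-P_L$ is a real constant. The imaginary part of \eqref{BS} forces it to vanish, and then \eqref{BS} gives $y=0$, a contradiction.

If $i=j$, we use an energy argument familiar from skew-gradient systems \cite{Yanagida}. With $z=\int w_2\bar w_1$, the two equations give
\[
\lambda\|w_1\|^2=A_1+b_{12}z,\qquad \bar\lambda\|w_2\|^2=A_2+b_{21}z,
\]
where $A_k$ is real and $A_k\le(\max b_{kk})\|w_k\|^2$. Neither component vanishes identically, since otherwise $\lambda$ would be real. Taking imaginary parts gives $b_{12}/\|w_1\|^2=-b_{21}/\|w_2\|^2$. Dividing by the norms and adding, we obtain
\[
2\Re\lambda\le\max b_{11}+\max b_{22}=\max_\alpha\tr J_\alpha<0 .
\]
This contradiction completes the proof of Theorem \ref{th:rank}(b). \qed

\subsection{Proof of Theorem \ref{th:dim}}\label{app:dim}

Write $\|v\|_\eps^2=\|v\|^2+\eps^2\|\nabla v\|^2$. Let $\CL_i=\eps^2D\Delta+J_i$ on all of $\Omega$, with Neumann conditions. Fix $\lambda\notin\Sigma$.

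\emph{Step 1: model operators.} We claim that
\begin{equation}\label{model}
\|v\|_\eps\le C\|(\lambda-\mathcal M)v\|,
\end{equation}
with $C$ independent of $\eps$, in two cases. Either $\mathcal M=\CL_i$, or $\mathcal M$ is the operator on $\mathbb R^N$ with a flat interface between two adjacent media. By integration by parts, it suffices to bound the resolvent on $L^2$. For $\CL_i$ this follows by expanding in Neumann eigenfunctions.

For a flat interface, scale to $\eps=1$ and take the Fourier transform along the interface. This gives a family of operators on $\mathbb R$ with Jacobians $J_i-\kappa D$ and $J_j-\kappa D$, where $\kappa\ge0$. Their jump has rank at most one and their dispersion curves lie in $\Sigma$, so Lemma \ref{le:rank} applies.

On each half-line, the resolvent equation is solved by the kernel $\frac12S_\alpha^{-1}e^{-S_\alpha|x|}D^{-1}$. Since $S_L+S_R$ is invertible, there is exactly one way to match values and derivatives by adding decaying homogeneous solutions. So the resolvent exists for each $\kappa$. Its norm is continuous in $\kappa$, and is $O(1/\kappa)$ for large $\kappa$ by coercivity. Plancherel's theorem gives \eqref{model}.

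\emph{Step 2: no spectrum away from $\Sigma$.} Let $r=\eps^{3/4}$. Take a smooth partition of unity on $\overline\Omega$ with bounded overlap, $|\nabla\chi|\le C/r$ and $|\Delta\chi|\le C/r^2$. We require each member $\chi$ to be of one of two kinds.
\begin{itemize}
\item It is supported in one $\overline\Omega_i\setminus\Gamma$ and is locally constant near $\partial\Omega$. We then use the model $\CL_i$.
\item It is supported in a ball of radius $r$ centred on $\Gamma$. We then use the flat model tangent to $\Gamma$ at the centre.
\end{itemize}
In the second case, $J(x)$ differs from the model, within the ball, only on a slab of width $Cr^2$. The one-dimensional Sobolev inequality in the normal direction gives
\[
\int_{\rm slab}|v|^2\le Cr^2\|v\|\,\|\nabla v\|\le C\eps^{1/2}\|v\|_\eps^2 .
\]
In both cases $|[\eps^2\Delta,\chi]w|\le C\eps^{1/4}(|w|+\eps|\nabla w|)$ on the support of $\chi$. Apply \eqref{model} to each $\chi w$, square and sum. This gives
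\[
\|w\|_\eps^2\le C\|(\lambda-\CL_\eps)w\|^2+C\eps^{1/2}\|w\|_\eps^2 .
\]
As $\CL_\eps$ has compact resolvent, $G(\lambda)=(\lambda-\CL_\eps)^{-1}$ exists and is uniformly bounded for small $\eps$. By a Neumann series, a fixed neighbourhood of $\lambda$ is then free of spectrum. Compactness gives the first assertion.

\emph{Step 3: traces.} We use the local Weyl law for the Neumann Laplacian. For $\chi\in C(\overline\Omega)$ and continuous $g$ on $[0,\infty)$ with $g(\kappa)=O(\kappa^{-N})$ at infinity, it states that
\begin{equation}\label{lw}
\eps^N\tr\bigl(\chi\,g(-\eps^2\Delta)\bigr)\longrightarrow(2\pi)^{-N}\int_\Omega\chi\,dx\int_{\mathbb R^N}g(|k|^2)\,dk .
\end{equation}
Let $\|\cdot\|_{(p)}$ denote the Schatten norm \cite{Simon}, and put $A=(1-\eps^2\Delta)^{-1}$. By \eqref{lw}, $\|A\|_{(p)}\le C\eps^{-N/p}$ for $p=N,N+1$.

Fix $\lambda_*>\max\|J_i\|$, and let $G_i(z)=(z-\CL_i)^{-1}$. For $z\in\{\lambda,\lambda_*\}$ we have $\eps^2\Delta G=D^{-1}((z-J)G-I)$. So $G$ is $A$ times a uniformly bounded operator, and the same is true of $G_i$. Set
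\[
X=G(\lambda)G(\lambda_*)^N,\qquad X_i=G_i(\lambda)G_i(\lambda_*)^N .
\]

Take a new partition $1=\chi_0+\dots+\chi_m$, independent of $\eps$, with $0\le\chi_i\le1$. Here $\chi_0$ is supported within distance $\eta$ of $\Gamma$, and $\chi_i$ is of the first kind above, for $\Omega_i$, when $i\ge1$. In operator norm,
\[
G\chi_i-\chi_iG_i=G\,[\eps^2D\Delta,\chi_i]\,G_i=O(\eps)\qquad(i\ge1).
\]
The difference $X\chi_i-\chi_iX_i$ is a sum of $N+1$ products, each with one such factor and $N$ resolvents. By H\"older's inequality its trace norm is $O(\eps^{1-N})$.

For the remaining term put $p=N+1\ge2$. Jensen's inequality, applied in an eigenbasis of $\chi_0A^2\chi_0$, gives $\|\chi_0A\|_{(p)}^p\le\tr(\chi_0A^p\chi_0)$. By \eqref{lw} and H\"older's inequality,
\[
\limsup_{\eps\to0}\eps^N|\tr(\chi_0X)|\le C\eta^{1/p}.
\]

Let $\rho_\eps$ and $\rho$ be the measures defined by the two sides of \eqref{weyl}. Apply \eqref{lw} to each $\tr(\chi_iX_i)$, and then let $\eta\to0$. By Lidskii's theorem, $\tr X$ is the sum of the eigenvalues of $X$. We conclude that
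\begin{equation}\label{cauchy}
\int\frac{d\rho_\eps(z)}{(\lambda-z)(\lambda_*-z)^N}=\eps^N\tr X\longrightarrow
\int\frac{d\rho(z)}{(\lambda-z)(\lambda_*-z)^N}\qquad(\lambda\notin\Sigma).
\end{equation}

\emph{Step 4: the limiting measure.} Weyl's inequality between eigenvalues and singular values gives
\[
\int|\lambda_*-z|^{-N}d\rho_\eps(z)\le\eps^N\|G(\lambda_*)\|_{(N)}^N\le C .
\]
So the complex measures $(\lambda_*-z)^{-N}\rho_\eps$ have bounded total variation. By Step 2, they eventually vanish near each $\lambda\notin\Sigma$. By \eqref{cauchy}, any weak-$*$ limit point has the same Cauchy transform as $(\lambda_*-z)^{-N}\rho$ off $\Sigma$, hence almost everywhere. Applying $\bar\partial$ shows that the two measures coincide, which proves \eqref{weyl}.

Finally, the support of $\rho$ is $\Sigma$, so every point of $\Sigma$ is a limit of eigenvalues. Together with Step 2 and the bound \eqref{box}, which also holds for $\CL_\eps$, this gives the limit of the growth rate. \qed

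\end{document}
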